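\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbb U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathcal R}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
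\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\title{Semisimple deformations of cyclotomic quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quiver Hecke algebras, seminormal forms, deformations}

\begin{document}

\begin{abstract}
The cyclotomic quiver Hecke algebras of types $A$ and $C$ are known to deform to
semisimple algebras with seminormal forms. This paper determines, for every
symmetrisable Cartan matrix and every dominant weight, when the KLR relations
can be deformed in this way. The answer includes families in types $B$, $D$,
$E_6$, $E_7$, $F_4$ and $G_2$. We then prove that, in all finite and affine
types and outside small characteristics, the remaining weights admit no
semisimple deformation of any kind. An example in characteristic two shows that
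some restriction on the characteristic is needed.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov and Lauda~\cite{KL} and Rouquier~\cite{R} attached a family of graded
algebras, the quiver Hecke or KLR algebras, to each symmetrisable Cartan matrix.
For a dominant weight $\Lambda$ these algebras have finite dimensional quotients
$\R^\Lambda_n$, which categorify the integrable module of highest weight
$\Lambda$~\cite{KK,W1}.

The algebras $\R^\Lambda_n$ are seldom semisimple. In affine type $A$, Hu and
Mathas \cite[Theorem~A]{HM} deformed their relations into a presentation of a
cyclotomic Hecke algebra that is semisimple over the field of fractions. This
brings Young's seminormal form to bear on $\R^\Lambda_n$. Evseev and
Mathas~\cite{EM} dispensed with the Hecke algebra and obtained such deformations
in affine types $A$ and~$C$. Li and Shi~\cite{LS} have since found analogues for
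certain quiver Hecke--Clifford superalgebras.

Our first result finds the exact range in which such deformations exist. Let
$C=(c_{ij})_{i,j\in I}$ be an indecomposable symmetrisable Cartan matrix, with
$I$ finite. Call a vertex $i\in I$ \textbf{thin} if it occurs in the following
table, which uses Bourbaki's numbering.
\[
\begin{array}{c|c|c|c|c|c|c|c}
A_r,\ C_r,\ A^{(1)}_r,\ C^{(1)}_r & B_r & D_r & E_6 & E_7 & F_4 & G_2
   & \text{other types}\\ \hline
\text{all vertices} & 1,\,r & 1,\,r-1,\,r & 1,\,6 & 7 & 4 & 1 & \text{none}
\end{array}
\]
A dominant weight $\Lambda$ is \textbf{thin} if $\pair{h_i}\Lambda=0$ whenever
$i$ is not thin. There is no restriction on its level.

A \textbf{semisimple deformation} of a finite dimensional algebra $A$ over a
field $k$ is an algebra $\tilde A$, free of finite rank over a discrete
valuation ring $\cO$ with residue field $k'\supseteq k$, such that
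$\tilde A\otimes_\cO k'\cong A\otimes_kk'$ and $\tilde A$ becomes semisimple
over an algebraic closure of the field of fractions of $\cO$. The KLR relations
depend on polynomials $Q_{ij}$ and $\omega_i$, which we call \emph{parameters}
(Definition~\ref{D:KLR}). We write $\R_n(\cO)$ for the algebra defined by
arbitrary parameters over $\cO$, and $\R^\Lambda_n(k)$ when the parameters are
homogeneous.

\begin{MainTheorem}\label{A}
Suppose that $C$ is any indecomposable symmetrisable Cartan matrix and that
$\Lambda$ is dominant. Then the following are equivalent.
\begin{enumerate}
\item[(a)] The weight $\Lambda$ is thin.
\item[(b)] There are parameters over some algebraically closed field $K$ such
that $\R_n(K)$ is semisimple for all $n\ge0$.
\item[(c)] If $\cO$ is a complete discrete valuation ring of characteristic zero
with residue field $k$, then any homogeneous parameters over $k$ lift to $\cO$
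so that $\R_n(\cO)$ is a semisimple deformation of $\R^\Lambda_n(k)$ for all
$n\ge0$.
\end{enumerate}
Moreover, the lift in \textup{(c)} can be chosen so that the irreducible modules
of the semisimple algebra are given by the seminormal form
\eqref{E:Seminormal}.
\end{MainTheorem}

In types $A$ and $C$ the existence of a deformation is due to \cite{HM,EM}, and
our seminormal formulas are modelled on theirs. The graph that governs the
deformation is Webster's \emph{unfurling}~\cite{W2} of the Dynkin diagram, and
the thin vertices are the images of its minuscule vertices. Our tableaux are
reduced words of minuscule Weyl group elements~\cite{St}, which Kleshchev and
Ram~\cite{KR} used to build homogeneous modules for undeformed KLR algebras.

Theorem~\ref{A} concerns deformations that keep the shape of the KLR
presentation. One might still hope for a deformation of some other kind when
$\Lambda$ is not thin. Our main result rules this out. The deformations in it
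need not respect the presentation, the grading or the characteristic, and those
for different $n$ need not be related.

\begin{MainTheorem}\label{B}
Suppose that $C$ is of finite or affine type, or that it has a connected full
subdiagram of finite or affine type other than $A_r$, $C_r$, $A^{(1)}_r$ and
$C^{(1)}_r$. Let $k$ be a field whose characteristic is zero or is greater than
$|c_{ij}|$ for all $i\ne j$. Then $\R^\Lambda_n(k)$ has a semisimple deformation
for every $n\ge0$ if and only if $\Lambda$ is thin.
\end{MainTheorem}

In particular, Theorem~\ref{B} holds over every field for every simply laced
diagram without triangles. It holds in all finite and affine types when the
characteristic is not $2$ or $3$.

The closest earlier negative results known to us concern cellularity. Ehrig and
Tubbenhauer~\cite{ET} used Cartan matrices to show that zigzag algebras outside
type $A$ are not cellular, and Mathas and Tubbenhauer~\cite{MT} applied this to
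blocks of KLR algebras that are Morita equivalent to zigzag algebras. Our
counting argument is similar to this for the adjoint representation of $D_4$.
Two further ideas are needed in general. To handle all weights at once we work
one simple root away from an extremal weight. To handle multiple edges we show
that a commutative algebra with two generators cannot acquire a small
noncommutative matrix factor under deformation.

It is natural to ask whether Theorem~\ref{B} holds with no hypotheses. It does
not.

\begin{MainTheorem}\label{C}
Suppose that $C$ is of type $G_2$ and that $k$ has characteristic~$2$. Then
$\R^{\Lambda_2}_n(k)$ has a semisimple deformation for every $n\ge0$, although
$\Lambda_2$ is not thin.
\end{MainTheorem}

We do not classify arbitrary deformations in the excluded characteristics. Nor
do we prove Theorem~\ref{B} for the remaining indefinite diagrams, such as the
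complete graph on four vertices. Theorem~\ref{A} does apply in all of these
cases.

The paper is organised as follows. Section~\ref{S:KLR} defines the algebras and
collects the results that we quote. Section~\ref{S:Seminormal} constructs the
seminormal forms, gives a semisimplicity criterion and proves Theorem~\ref{A}.
Section~\ref{S:Obstruction} proves Theorem~\ref{B} and Section~\ref{S:Two}
proves Theorem~\ref{C}.

\section{Cyclotomic quiver Hecke algebras}\label{S:KLR}

This section fixes notation, recalls the categorification theorem and proves two
preliminary lemmas.

\subsection{Roots and weights}
We follow \cite{Kac}. The simple roots $\alpha_i$ and coroots $h_i$ satisfy
$\pair{h_i}{\alpha_j}=c_{ij}$, and the invariant form satisfies
$(\alpha_i,\mu)=d_i\pair{h_i}\mu$ with $d_i>0$. The \textbf{valency} of $i\in I$
is $-\sum_{j\ne i}c_{ji}$. All valencies are at most $2$ exactly in types $A_r$,
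$C_r$, $A^{(1)}_r$ and $C^{(1)}_r$, where we regard $B_2$ as $C_2$.

Let $W$ be the Weyl group and $V(\Lambda)$ the irreducible module with highest
weight vector $v_\Lambda$. Every weight $\nu$ of $V(\Lambda)$ satisfies
$(\nu,\nu)\le(\Lambda,\Lambda)$, by \cite[Proposition~11.4]{Kac}. Hence, for
$\mu\in W\Lambda$ and a real root $\gamma$,
\begin{equation}\label{E:NotWeight}
\text{if $(\mu,\gamma)\ge0$ then $\mu+\gamma$ is not a weight of $V(\Lambda)$.}
\end{equation}
For $\Gamma\subseteq I$ let $W_\Gamma$ be the parabolic subgroup and
$Q^+_\Gamma=\sum_{j\in\Gamma}\Z_{\ge0}\alpha_j$. A weight is
\textbf{$\Gamma$-dominant} if it is non-negative on $h_j$ for all $j\in\Gamma$.
If $u$ has minimal length in $W_\Gamma u$ then $u^{-1}\alpha_j>0$ for
$j\in\Gamma$. So $\nu=u\Lambda$ is the unique $\Gamma$-dominant weight in
$W_\Gamma u\Lambda$, and
\begin{equation}\label{E:Highest}
\text{$\nu+\beta$ is not a weight of $V(\Lambda)$ when
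$0\ne\beta\in Q^+_\Gamma$.}
\end{equation}

\begin{Lemma}\label{L:Orbit}
Suppose that $C$ is not of finite type and that $\pair{h_i}\Lambda>0$ for
some~$i$.
\begin{enumerate}
\item[(a)] The integers $\pair{\beta^\vee}\Lambda$, for $\beta$ a real root, are
unbounded.
\item[(b)] If $\Phi$ is a finite set of real roots then some $\mu\in W\Lambda$
is orthogonal to no element of $\Phi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \cite[Theorem~4.3]{Kac} there is a combination $h$ of all the $h_j$, with
positive coefficients, such that $\pair h{\alpha_j}\le0$ for all $j$. Then
$\pair h\mu\ge\pair h\Lambda>0$ for $\mu\in W\Lambda$. If (a) fails then
$W\Lambda$ restricts to a finite set of functionals on the span of the $h_j$.
Their sum is $W$-invariant, hence zero, and yet is positive on $h$. This
proves~(a).

Choose $\mu\in W\Lambda$ orthogonal to as few elements of $\Phi$ as possible.
Call a real root $\gamma$ \emph{bounded} if $\pair{\beta^\vee}\mu$ is bounded on
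the real roots $\beta$ with $(\beta,\gamma)\ne0$. Suppose that $\gamma$ is
bounded and that $\gamma'$ is a real root with $(\gamma,\gamma')\ne0$. If
$(\beta,\gamma')\ne0=(\beta,\gamma)$ then $\beta'=s_\beta\gamma'$ is not
orthogonal to $\gamma$, and $\gamma'^\vee-\beta'^\vee$ is a non-zero integer
multiple of $\beta^\vee$. It follows that $\gamma'$ is bounded. As $C$ is
indecomposable, all simple roots are then bounded, contrary to (a). So no real
root is bounded.

Now suppose that $(\mu,\gamma_0)=0$ with $\gamma_0\in\Phi$. Pick a real root
$\beta$ with $(\beta,\gamma_0)\ne0$ and
$|\pair{\beta^\vee}\mu|>|\pair{\gamma^\vee}\mu|$ for all $\gamma\in\Phi$. For
$\gamma\in\Phi$ the integer
$\pair{\gamma^\vee}{s_\beta\mu}
 =\pair{\gamma^\vee}\mu-\pair{\beta^\vee}\mu\pair{\gamma^\vee}\beta$
vanishes only if both terms do. So $s_\beta\mu$ contradicts the choice of $\mu$.
\end{proof}

\subsection{The algebras and their parameters}
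\textbf{Parameters} for $(C,\Lambda)$ over a commutative ring $\cO$ consist of
monic polynomials $\omega_i(u)$ of degree $\pair{h_i}\Lambda$ and polynomials
$Q_{ij}(u,v)=Q_{ji}(v,u)$, with $Q_{ii}=0$. For $i\ne j$ we require that
$Q_{ij}$ is a combination of the monomials $u^rv^s$ with
$rd_i+sd_j\le-(\alpha_i,\alpha_j)$, and that the coefficient of $u^{-c_{ij}}$ is
a unit. The parameters are \textbf{homogeneous} if each $\omega_i$ is a power of
$u$ and only monomials with $rd_i+sd_j=-(\alpha_i,\alpha_j)$ occur.

\begin{Definition}\label{D:KLR}
The \textbf{cyclotomic quiver Hecke algebra} $\R_n(\cO)$ is generated by
$y_1,\dots,y_n$, $\psi_1,\dots,\psi_{n-1}$ and orthogonal idempotents $e(\bi)$,
for $\bi\in I^n$, with sum~$1$. The $y_r$ commute with each other and with the
$e(\bi)$. The element $\psi_r$ commutes with $y_s$ for $s\ne r,r+1$ and with
$\psi_s$ for $|r-s|>1$. The other relations are
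\begin{gather*}
\omega_{i_1}(y_1)e(\bi)=0,\qquad \psi_re(\bi)=e(s_r\bi)\psi_r,\qquad
\psi_r^2e(\bi)=Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi),\\
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=\delta_{i_ri_{r+1}}e(\bi)
   =(y_{r+1}\psi_r-\psi_ry_r)e(\bi),\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)
 =\delta_{i_ri_{r+2}}
  \frac{Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})-Q_{i_ri_{r+1}}(y_r,y_{r+1})}
       {y_{r+2}-y_r}\,e(\bi).
\end{gather*}
\end{Definition}

Let $\U$ be the polynomial ring over $\Z$ on all the coefficients of the
parameters, with the required units inverted. Then every $\R_n(\cO)$ is a base
change of $\R_n(\U)$.

\subsection{Categorification}
Fix homogeneous parameters over a field $k$. The algebra
$\bigoplus_n\R^\Lambda_n(k)$ is a direct sum of \textbf{blocks} indexed by
weights, where $e(\bi)$ lies in the block of weight
$\Lambda-\alpha_{i_1}-\dots-\alpha_{i_n}$. Let $\cP$ be the category of finitely
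generated projective modules for this algebra, ignoring the grading. Let $E_i$
and $F_i$ be the $i$-restriction and $i$-induction functors.

\begin{Theorem}[{\cite[\S\S4--6]{KK}, \cite{Br,CL}}]\label{T:KK}
\leavevmode
\begin{enumerate}
\item[(a)] The $\U$-module $\R_n(\U)$ is finitely generated and projective.
\item[(b)] The functors $E_i$ and $F_i$ are biadjoint and define an action of
the Kac--Moody $2$-category on $\cP$.
\item[(c)] The Grothendieck group of $\cP$ is the integral form of $V(\Lambda)$
generated by $v_\Lambda$, with $E_i$ and $F_i$ acting as the Chevalley
generators $\se_i$ and $\sff_i$.
\end{enumerate}
\end{Theorem}

It follows that $\dim\Hom$ is the contravariant form on $V(\Lambda)$. So for any
parameters over any field $K$,
\begin{equation}\label{E:Dimension}
(\dim\R_n(K))\,v_\Lambda=\sum_{\bi,\bj\in I^n}
   \se_{i_1}\cdots\se_{i_n}\sff_{j_n}\cdots\sff_{j_1}v_\Lambda.
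\end{equation}
Each $\mu\in W\Lambda$ is the weight of an object $L\in\cP$ with $\End(L)=k$.
If $X\in\cP$ has weight $\nu$ then
\begin{equation}\label{E:Norm}
\dim\End(F_iX)-\dim\End(E_iX)=\pair{h_i}\nu\dim\End(X).
\end{equation}

The functors $E_i$ and $F_i$ each have a natural nilpotent endomorphism, the
\textbf{dot}. The units of the adjunctions are called \textbf{cups}. We use the
following standard relations of the $2$-category \cite{Br,CL}. They are
symmetric in $E$ and $F$. Let $i\ne j$ and $\{G,G'\}=\{E_i,F_i\}$.
\begin{enumerate}
\item[(R1)] There is an isomorphism $E_iF_j\cong F_jE_i$ commuting with the dots.
\item[(R2)] Evaluating $Q_{ij}$ on the two dots gives an endomorphism of
$E_jE_i$ that factors through $E_iE_j$, and similarly for $F_jF_i$.
\item[(R3)] The identity of $G'G$ is a sum of maps, each factoring through the
crossing $\sigma\colon GG'\to G'G$ or through a dotted cup $1\to G'G$.
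\item[(R4)] The composite of $\sigma$ with a dotted cup $1\to GG'$ is a sum of
dotted cups $1\to G'G$ precomposed with endomorphisms of $1$. (This is the curl
relation.)
\end{enumerate}

\begin{Lemma}\label{L:Dots}
Suppose that $X\in\cP$ and that $\End(G'X)$ is generated by $G'\End(X)$ and the
dot, as happens when $G'X=0$. Then $\End(GX)$ is generated by $G\End(X)$ and the
dot.
\end{Lemma}

\begin{proof}
The dot commutes with $G'\End(X)$. So, by adjunction, the hypothesis says that
$\Hom(X,GG'X)$ is generated by dotted cups as an $\End(X)$-module. By (R3) and
(R4) the same holds for $\Hom(X,G'GX)\cong\End(GX)$.
\end{proof}

\section{Seminormal forms}\label{S:Seminormal}

In this section $K$ is an algebraically closed field and we fix parameters over
$K$. We attach a graph to the parameters, use it to construct modules, and then
identify the graph when the parameters are generic.

\subsection{Content graphs and tableaux}
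Make $I\times K$ into a graph by declaring that $(i,u)\sim(j,v)$ if $i\ne j$ and
$Q_{ij}(u,v)=0$; compare \cite{W2}. The vertex $x=(i,u)$ has \textbf{residue}
$\res x=i$ and \textbf{content} $\ct x=u$. It is \textbf{marked} if
$\omega_i(u)=0$. The \textbf{content graph} $\cG$ is the union of the connected
components that contain a marked vertex.

The parameters are \textbf{unramified} if each $\omega_i$ has distinct roots and
so does each $Q_{ij}(u,\,\cdot\,)$, for $(i,u)\in\cG$ and $j\ne i$. We assume
this until the end of \S\ref{SS:Seminormal}. Then there are $\pair{h_i}\Lambda$
marked vertices of residue $i$ and, for $j\ne i$,
\begin{equation}\label{E:Cover}
\text{each vertex of residue $i$ in $\cG$ has $-c_{ji}$ neighbours of
residue $j$.}
\end{equation}

Set $h_x(0)=1$ if $x\in\cG$ is marked and $h_x(0)=0$ otherwise. For a finite
formal sum $\lambda=\sum_z\lambda_zz$ of vertices of $\cG$ put
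$h_x(\lambda)=h_x(0)-2\lambda_x+\sum_{z\sim x}\lambda_z$. By \eqref{E:Cover},
\begin{equation}\label{E:Sum}
\sum_{\res x=i}h_x(\lambda)
   =\Big\langle h_i,\Lambda-\sum_z\lambda_z\alpha_{\res z}\Big\rangle.
\end{equation}
A \textbf{standard tableau} of size $n$ is a word $\ft=x_1\dots x_n$ in the
vertices of $\cG$ such that $h_{x_r}(x_1+\dots+x_{r-1})=1$ for all $r$. Its
\textbf{shape} is $\lambda=x_1+\dots+x_n$, and $\Std(\lambda)$ is the set of
standard tableaux of this shape. A vertex $x$ is \textbf{addable} if
$h_x(\lambda)=1$ and \textbf{removable} if $h_x(\lambda)=-1$. A shape is
\textbf{singular} if it has two adjacent addable vertices.

\begin{Example}
For $e>2$ the algebra of \cite[Theorem~A]{HM} is given by $Q_{i,i+1}=u-v$, for
$0\le i<e-1$, and $Q_{e-1,0}=t^eu+[e]_t-v$. If $t$ is not a root of unity then
$\cG$ is the line $\Z$, marked at the entries of the multicharge. In level one
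our tableaux are the content sequences of the usual standard tableaux.
\end{Example}

\begin{Lemma}\label{L:Tableaux}
Suppose that $\ft=x_1\dots x_n\in\Std(\lambda)$ and $x\in\cG$.
\begin{enumerate}
\item[(a)] We have $h_x(\lambda)\ge-1$, with equality only if $x$ occurs in
$\ft$ and no neighbour of $x$ follows its last occurrence. Any two occurrences
of $x$ are separated by at least two letters adjacent to $x$.
\item[(b)] The word $s_r\ft$, obtained by swapping $x_r$ and $x_{r+1}$, is
standard if and only if $x_r\not\sim x_{r+1}$.
\item[(c)] These swaps connect $\Std(\lambda)$. If $x$ is removable then
$\lambda-x$ is a shape.
\end{enumerate}
\end{Lemma}

\begin{proof}
As we read $\ft$, the value of $h_x$ starts at $0$ or $1$, falls from $1$ to
$-1$ at each occurrence of $x$, and rises by $1$ at each neighbour of $x$. This
gives (a) and (b). Hence a removable vertex can be moved to the end of any
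tableau in $\Std(\lambda)$. The last letter of a tableau is removable, so (c)
follows by induction on $n$.
\end{proof}

\subsection{The seminormal representations}\label{SS:Seminormal}
Fix a total order on $\cG$. For distinct vertices $x$ and $z$, of residues $i$
and $j$, define
\[
\gamma(x,z)=\begin{cases}(\ct z-\ct x)^{-1},&\text{if }i=j,\\
                          0,&\text{if }i\ne j,\end{cases}
\qquad q(x,z)=Q_{ij}(\ct x,\ct z)-\gamma(x,z)^2.
\]
Then $q$ is symmetric, and $q(x,z)=0$ if and only if $x\sim z$. Set $b(x,z)=1$
if $x<z$ and $b(x,z)=q(x,z)$ if $x>z$.

\begin{Lemma}\label{L:Module}
Let $\Pi$ be a poset with $n$ elements that are labelled by vertices of $\cG$,
and let $\cS$ be the set of words read from the linear extensions of $\Pi$.
Suppose that:
\begin{enumerate}
\item[(i)] elements with equal labels are comparable, with at least two elements
strictly between them;
\item[(ii)] covering pairs have adjacent labels;
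\item[(iii)] minimal elements have marked labels.
\end{enumerate}
Then $\R_n(K)$ has a module with basis $\{f_\ft\mid\ft\in\cS\}$ such that, for
$\ft=x_1\dots x_n$,
\begin{equation}\label{E:Seminormal}
\begin{gathered}
e(\bi)f_\ft=\delta_{\bi,\res\ft}f_\ft,\qquad y_rf_\ft=(\ct x_r)f_\ft,\\
\psi_rf_\ft=b(x_r,x_{r+1})f_{s_r\ft}+\gamma(x_r,x_{r+1})f_\ft,
\end{gathered}
\end{equation}
where $f_{s_r\ft}=0$ if $s_r\ft\notin\cS$. Every submodule is spanned by a
subset of this basis.
\end{Lemma}

\begin{proof}
By (i), a word in $\cS$ determines its linear extension, and equal letters are
at least three places apart. Put $\phi_rf_\ft=b(x_r,x_{r+1})f_{s_r\ft}$. If
$s_r\ft\notin\cS$ then the elements in positions $r$ and $r+1$ form a covering
pair, so $q(x_r,x_{r+1})=0$. Hence $\phi_r^2f_\ft=q(x_r,x_{r+1})f_\ft$ in all
cases. Since $\gamma$ is antisymmetric, this gives the relation for $\psi_r^2$.
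The cyclotomic relation follows from (iii). The other relations are immediate,
apart from the braid relation.

Write $\gamma_{12}$, $\gamma_{13}$, $\gamma_{23}$ for the values of $\gamma$ on
the pairs taken from $x_r,x_{r+1},x_{r+2}$, and likewise for $b$, $q$ and $Q$.
Both $\phi_r\phi_{r+1}\phi_rf_\ft$ and $\phi_{r+1}\phi_r\phi_{r+1}f_\ft$ vanish
unless these three elements of $\Pi$ are pairwise incomparable, in which case
both equal $b_{12}b_{13}b_{23}f_{s_rs_{r+1}s_r\ft}$. When we expand, the terms in
$\phi_r\phi_{r+1}f_\ft$ and $\phi_{r+1}\phi_rf_\ft$ also cancel, leaving
\begin{multline*}
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)f_\ft\\
 =\theta(\phi_r-\phi_{r+1})f_\ft
 +\big(\gamma_{13}(q_{23}-q_{12})
       +\gamma_{12}\gamma_{23}(\gamma_{23}-\gamma_{12})\big)f_\ft,
\end{multline*}
where $\theta=\gamma_{13}(\gamma_{12}+\gamma_{23})-\gamma_{12}\gamma_{23}$. If
the three residues are equal then $\theta=0$ by partial fractions. Otherwise
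each term of $\theta$ is zero. Therefore the coefficient of $f_\ft$ is
$\gamma_{13}(q_{23}+\gamma_{23}^2-q_{12}-\gamma_{12}^2)
 =\gamma_{13}(Q_{23}-Q_{12})$, as required.

The last claim holds because the $f_\ft$ afford distinct characters of the
subalgebra generated by the $y_r$ and the $e(\bi)$.
\end{proof}

Given $\ft\in\Std(\lambda)$, order its positions by the transitive closure of
the relations $r\prec s$, for $r<s$ with $x_r=x_s$ or $x_r\sim x_s$. By
Lemma~\ref{L:Tableaux} this poset satisfies (i)--(iii), and
$\cS=\Std(\lambda)$. Let $V^\lambda$ be the resulting module.

\begin{Theorem}\label{T:Semisimple}
Suppose that the parameters are unramified. Then $\R_m(K)$ is semisimple for all
$m\le n$ if and only if no shape of size at most $n-2$ is singular. In this case
the $V^\lambda$, for $\lambda$ of size $n$, are the irreducible
$\R_n(K)$-modules, and they are pairwise non-isomorphic.
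\end{Theorem}

\begin{proof}
Since $b(x,z)\ne0$ when $x\not\sim z$, the modules $V^\lambda$ are irreducible
by Lemmas~\ref{L:Tableaux}(c) and~\ref{L:Module}. The action of the $y_r$ and
the $e(\bi)$ distinguishes them.

Suppose that no shape of size at most $n-2$ is singular. By induction on size,
$|h_x(\lambda)|\le1$ for all $x$ and all shapes $\lambda$ of size less than $n$.
On the vector space with a basis $[\lambda]$ indexed by shapes, let
$\sff_x[\lambda]=[\lambda+x]$ if $x$ is addable and $\se_x[\lambda]=[\lambda-x]$
if $x$ is removable, and let these operators be zero otherwise. For $\lambda$ of
size less than $n$,
\[
(\se_x\sff_z-\sff_z\se_x)[\lambda]=\delta_{xz}h_x(\lambda)[\lambda].
\]
This is clear unless $x\sim z$. In that case both products vanish, because they
require $h_x(\lambda)=-2$ and $h_z(\lambda)=2$, respectively. By \eqref{E:Sum},
the operators $\se_i=\sum_{\res x=i}\se_x$ and $\sff_i=\sum_{\res x=i}\sff_x$
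satisfy $[\se_i,\sff_j]=\delta_{ij}h_i$ on shapes of size less than $n$. These
relations, together with $\se_iv_\Lambda=0$, suffice to evaluate
\eqref{E:Dimension}, so we may replace $v_\Lambda$ there by $[0]$. This gives
$\dim\R_n(K)=\sum_\lambda|\Std(\lambda)|^2$. Hence
$\R_n(K)\cong\prod_\lambda\End_K(V^\lambda)$, and similarly for $m<n$.

Conversely, suppose that $\nu$ has size $m-2$ and adjacent addable vertices
$x<z$. Fix $\fs\in\Std(\nu)$. Order the positions of the word $\fs xz$ as above,
but omit the relation between the last two. Conditions (i)--(iii) hold because
$\fs x$ and $\fs z$ are both standard. In the resulting module, the linear
extensions that place the last $z$ before the last $x$ span a submodule, since
$b(z,x)=0$. A complement would contain $f_{\fs xz}$, and so also
$\psi_{m-1}f_{\fs xz}=f_{\fs zx}$. Hence $\R_m(K)$ is not semisimple.
\end{proof}

\subsection{Generic parameters}
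The parameters are \textbf{generic} if $K$ has characteristic zero and their
coefficients are algebraically independent over $\Q$, so that $\U\subseteq K$.

\begin{Proposition}\label{P:Generic}
Generic parameters are unramified. They have no singular shapes if and only if
$\Lambda$ is thin.
\end{Proposition}

\begin{proof}
Let $F$ be the field generated by the coefficients of the $Q_{ij}$. The roots of
the $\omega_i$ are algebraically independent over $F$. If $x\sim z$ then $\ct z$
is algebraic over $F(\ct x)$. So each component of $\cG$ has exactly one marked
vertex, and all contents are transcendental over $F$. If $c_{ij}<0$, the
discriminant of $Q_{ij}(u,\,\cdot\,)$ is an element of $F[u]$ that does not
vanish at $u=0$. It therefore vanishes at no content, and the parameters are
unramified.

The components of $\cG$ can be treated separately. Let $\cG_0$ be one of them,
with marked vertex $x_0$. It has no singular shape if and only if
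$h_x(\lambda)\le1$ for all of its shapes $\lambda$ and vertices $x$. Regard a
finite connected full subgraph containing $x_0$ as a simply laced Dynkin
diagram. The shapes $\lambda$ supported on it give weights
$\Lambda_{x_0}-\lambda$ in the Weyl group orbit of $\Lambda_{x_0}$. If
$h_x(\lambda)\le1$ always, these weights are permuted by the simple reflections
and so fill the orbit. By Lemma~\ref{L:Orbit}(a), $\cG_0$ has no singular shape
if and only if
\begin{enumerate}
\item[$(*)$] every finite connected full subgraph of $\cG_0$ containing $x_0$ is
of finite type and has $x_0$ as a minuscule vertex.
\end{enumerate}
We show that $(*)$ holds if and only if $\res x_0$ is thin. By \eqref{E:Cover},
paths in the Dynkin diagram lift to $\cG_0$, and the degree of a vertex is the
valency of its residue.

\medskip\noindent\textbf{Case 1.} \textit{All valencies are at most $2$.}
All vertices of $I$ are thin, and $(*)$ holds unless $\cG_0$ is a cycle. In
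types $A_r$ and $C_r$ some vertex has degree at most $1$, so $\cG_0$ is not a
cycle. In the affine types we show that $\cG_0$ is infinite. The contents are
integral over $\U$, and any homomorphism $\U\to\C$ extends to the integral
closure of $\U$ in $K$. The extension maps $\cG_0$ onto a component of the graph
on $I\times\C$ defined by the specialised parameters. So it is enough to give
complex parameters for which all components are infinite. In type $A^{(1)}_r$
take $Q_{i,i+1}=u-v+1$ if $r\ge2$ and $Q_{01}=(u-v)^2-1$ if $r=1$. In type
$C^{(1)}_r$ take $Q_{01}=u-v^2$, $Q_{r,r-1}=u-(v-1)^2$ and $Q_{i,i+1}=u-v$ for
$0<i<r-1$, much as in \cite{EM}. Then the contents of residue $1$ in a component
are closed under $v\mapsto-v$ and $v\mapsto2-v$.

\medskip\noindent\textbf{Case 2.} \textit{Some $o\in I$ has valency at least
$3$.}
Suppose that $(*)$ holds. Then $\cG_0$ is a tree with a unique branch vertex,
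which is its only vertex of residue $o$. The distance from $x$ to the branch
vertex equals the distance from $\res x$ to $o$. So $\cG_0$ is finite, of type
$D$, $E_6$ or $E_7$. If two vertices on different arms have the same residue
then, by \eqref{E:Cover}, so do their inner neighbours, and either both or
neither have an outer neighbour, again of the same residue. Thus $C$ is obtained
from $\cG_0$ by identifying whole arms of equal length, or none. This gives the
types $D_r$, $E_6$, $E_7$, $B_r$, $F_4$ and $G_2$, and the minuscule vertices of
$\cG_0$ are exactly those with thin residue.

Conversely, in these six types \eqref{E:Cover} shows that the universal cover of
$\cG_0$ is the tree $D_r$, $E_6$, $E_7$, $D_{r+1}$, $E_6$ or $D_4$,
respectively. Being finite, it equals $\cG_0$. So $(*)$ holds when $\res x_0$ is
thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Assume (a). Each residue class in $\cO$ is uncountable, so we can lift the
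coefficients of the parameters, one at a time, to algebraically independent
elements of $\cO$. By Theorem~\ref{T:KK}(a), $\R_n(\cO)$ is free of finite rank,
and it reduces to $\R^\Lambda_n(k)$. Proposition~\ref{P:Generic} and
Theorem~\ref{T:Semisimple} now give (c), together with the seminormal forms.
Clearly (c) implies (b).

Assume (b) and let $\mathfrak p$ be the kernel of $\U\to K$. A module-finite
algebra over a local ring is separable if its reduction is
\cite[Theorem~II.7.1]{DI}. So $\R_n(\U_{\mathfrak p})$ is separable, and hence
the algebra with generic parameters is semisimple, for all $n$. Now (a) follows
from Theorem~\ref{T:Semisimple} and Proposition~\ref{P:Generic}.
\end{proof}

\section{Arbitrary deformations}\label{S:Obstruction}

In this section we derive an inequality from the existence of a semisimple
deformation of a block. We then find a block where it fails whenever $\Lambda$
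is not thin. Let $p\ge0$ be the characteristic of $k$.

\subsection{Decomposition numbers}
Suppose that $\tilde A$ is a semisimple deformation of $A$. After completing
$\cO$, making a finite extension and enlarging $k$, we may assume that $\cO$ is
complete with residue field $k$ and that $\tilde A\otimes K$ is split
semisimple. Here $K$ is now the field of fractions of $\cO$. Let $\pi$ be a
uniformiser. Each finitely generated projective $A$-module $P$ lifts to a
projective $\tilde A$-module $\tilde P$. Let $d_\chi(P)$ be the multiplicity of
the irreducible module $\chi$ in $\tilde P\otimes K$. As
$\Hom(\tilde P,\tilde P')$ is free with reduction $\Hom(P,P')$,
\begin{equation}\label{E:Cartan}
\dim\Hom(P,P')=\sum_\chi d_\chi(P)d_\chi(P').
\end{equation}

\begin{Lemma}\label{L:Decomp}
Suppose that $d=d_\chi(P)>0$.
\begin{enumerate}
\item[(a)] If $\Hom(P,P')$ is generated by $a$ elements as an $\End(P)$-module
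then $d_\chi(P')\le ad$.
\item[(b)] If the algebra $\End(P)$ is generated by one element then $d=1$.
\item[(c)] If the algebra $\End(P)$ is generated by two commuting elements then
either $d=1$ or $d\ge p>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Generators lift by Nakayama's lemma. In (a), comparing $\chi$-components gives
$dd_\chi(P')\le ad^2$. In (b), $\End(\tilde P)$ is commutative.

For (c), suppose that $d>1$ and let $B$ be the image of $\End(\tilde P)$ in the
factor $M_d(K)$ belonging to $\chi$. Then $B$ is free of rank $d^2$, it is
generated by two elements $X$ and $Y$, and $\bar B=B/\pi B$ is commutative. Put
$Z=[X,Y]\ne0$ and $N=BZB$. The ideal $N$ contains all commutators. Since
$Z\in\pi B$, it follows that $[b,Z]\in\pi N$ for all $b\in B$. So $N=ZB+\pi N$,
and $N=ZB$ by Nakayama's lemma. As $KN=M_d(K)$, the matrix $Z$ is invertible.

We can therefore define $\cO$-linear maps $B\to B$ by
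\[
\partial_1(b)=Z^{-1}[b,Y]\qquad\text{and}\qquad\partial_2(b)=Z^{-1}[X,b].
\]
Both satisfy $\partial(bb')=\partial(b)b'+(Z^{-1}bZ)\partial(b')$, and
$Z^{-1}bZ-b=Z^{-1}[b,Z]\in\pi B$. So they induce derivations of $\bar B$, and
these act on polynomials in $X$ and $Y$ as the two partial derivatives. Hence
the monomials $X^rY^s$ are linearly independent in $\bar B$, where $r,s<p$ if
$p>0$ and $r,s$ are arbitrary if $p=0$. Indeed, a suitable derivative of any
non-trivial relation would be a non-zero constant. As $\dim\bar B=d^2$, we
conclude that $d\ge p>0$.
\end{proof}

\subsection{Blocks next to an extremal weight}
Fix a vertex $o\in I$ and a set $J$ of its neighbours. For $j\in J$ set
$a_j=-c_{jo}$ and $b_j=-c_{oj}$, so that $d_ja_j=d_ob_j$. We assume that
$\min\{a_j,b_j\}=1$ for all $j\in J$. Then $\alpha_o+\alpha_j$ is a real root.

\begin{Definition}\label{D:Critical}
A weight $\mu\in W\Lambda$ is \textbf{critical}, with sign $\varepsilon=\pm1$,
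if:
\begin{enumerate}
\item[(i)] $m=-\varepsilon\pair{h_o}\mu>0$ and
$m_j=\varepsilon\pair{h_j}\mu\ge0$ for all $j\in J$;
\item[(ii)] $\mu+\varepsilon(\alpha_o+\alpha_j+\alpha_l)$ is not a weight of
$V(\Lambda)$ whenever $j,l\in J$ and either $j\ne l$ or $a_j\ge2$;
\item[(iii)] $\sum_{j\in J}(a_jm-b_jm_j)>m$.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{P:Obstruction}
Suppose that $\mu$ is critical and that $p=0$ or $p>a_j$ for all $j\in J$. Then
the block of weight $\mu+\varepsilon\alpha_o$ has no semisimple deformation.
\end{Proposition}

\begin{proof}
We take $\varepsilon=1$. The other case follows by exchanging $E$ and $F$
throughout. Removing vertices from $J$, we may assume that $a_jm-b_jm_j>0$ for
all $j\in J$. Let $L\in\cP$ have weight $\mu$ and $\End(L)=k$. Set
\[
P=E_oL,\qquad U_j=E_jP,\qquad P_j=F_jU_j.
\]
Then $P$ and the $P_j$ belong to the block in question. Since
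$(\mu,\alpha_o+\alpha_j)=-\frac{d_o}{a_j}(a_jm-b_jm_j)<0$, it follows from
\eqref{E:NotWeight} and (i) that
\[
F_oL=0,\qquad E_jL=0,\qquad F_oF_jL=0.
\]

We first describe the endomorphism algebras. By \eqref{E:Norm}, those of $P$,
$F_jL$ and $F_jP\cong E_oF_jL$ have dimensions $m$, $m_j$ and $(m-b_j)m_j$. One
more use of \eqref{E:Norm} gives
\begin{equation}\label{E:HomDim}
\dim\Hom(P,P_j)=\dim\End(U_j)=(m-b_j)m_j-(m_j-a_j)m=a_jm-b_jm_j.
\end{equation}
By Lemma~\ref{L:Dots}, $\End(P)$ is generated by its dot $x$. The same lemma and
(R1) show, in turn, that $\End(F_jL)$, $\End(E_oF_jL)\cong\End(F_jP)$ and
$\End(E_jP)$ are generated by their dots. So $\End(U_j)$ is generated by $x$ and
the dot $y$ of $E_j$, which commute. Moreover $Q_{oj}(x,y)=0$ by (R2), because
$E_oE_jL=0$. Hence $\Hom(P,P_j)\cong\End(U_j)$ is generated over $\End(P)$ by
the $a_j$ elements $1,y,\dots,y^{a_j-1}$.

If $a_j\ge2$ then $b_j=1$, so $Q_{oj}(x,y)=0$ makes $x$ a scalar multiple of
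$y^{a_j}$. Also $E_jU_j=0$ by (ii). So, by Lemma~\ref{L:Dots}, $\End(P_j)$ is
generated by two commuting elements, namely $y$ and the dot of $F_j$.

Now suppose that the block has a semisimple deformation and let
$S=\{\chi\mid d_\chi(P)>0\}$. By Lemma~\ref{L:Decomp}(b), $d_\chi(P)=1$ for
$\chi\in S$, so $|S|=m$. For $\chi\in S$ we have $d_\chi(P_j)\le a_j$ by
Lemma~\ref{L:Decomp}(a). If $a_j\ge2$ then Lemma~\ref{L:Decomp}(c) and the
hypothesis on $p$ improve this. So $d_\chi(P_j)\le1$ in all cases. For $j\ne l$,
\[
\Hom(P_j,P_l)\cong\Hom(U_j,F_lE_jE_lP)=0
\]
by (ii), so no $\chi$ occurs in two of the $P_j$. Therefore, by
\eqref{E:Cartan} and \eqref{E:HomDim},
\[
\sum_{j\in J}(a_jm-b_jm_j)=\sum_{\chi\in S}\sum_{j\in J}d_\chi(P_j)\le|S|=m.
\]
This contradicts (iii).
\end{proof}

\subsection{Existence of critical weights}
Let $\Gamma=\{o\}\cup J$ be a full subdiagram of one of the following seven
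types. In each of them the vertices of $J$ are pairwise non-adjacent.
\[
\begin{array}{c|ccc|cc|cc}
\Gamma & D_4 & B_3 & G_2 & A_2^{(2)} & D_3^{(2)} & A_4^{(2)} & A_5^{(2)}\\ \hline
(a_j) & (1,1,1) & (2,1) & (3) & (4) & (2,2) & (2,1) & (1,1,1)\\
(b_j) & (1,1,1) & (1,1) & (1) & (1) & (1,1) & (1,2) & (1,1,2)
\end{array}
\]
By the tables in \cite[Chapter~4]{Kac}, every connected finite or affine diagram
other than $A_r$, $C_r$, $A_r^{(1)}$ and $C_r^{(1)}$ either contains $D_4$,
$B_3$ or $G_2$, or is one of the last four.

\begin{Lemma}\label{L:Critical}
Suppose that $\nu\in W\Lambda$ is $\Gamma$-dominant. If $\Gamma$ is finite
assume that $\pair{h_o}\nu>0$, and if $\Gamma$ is affine assume that
$\pair{h_i}\nu>0$ for some $i\in\Gamma$. Then $W_\Gamma\nu$ contains a critical
weight.
\end{Lemma}

\begin{proof}
Put $a=\sum_ja_j$, $\eta=\sum_ja_j\alpha_j$, $s_J=\prod_js_j$ and $w=s_os_Js_o$,
where $j$ runs over $J$. Write $t=\pair{h_o}\nu$, $q_j=\pair{h_j}\nu$ and
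$q=\sum_jq_j$. Let $\gamma=\alpha_o+\alpha_j+\alpha_l$ be one of the sums in
Definition~\ref{D:Critical}(ii).

\medskip\noindent\textbf{Case 1.} \textit{All $b_j=1$ and $t>0$.}
Take $\mu=w\nu$ and $\varepsilon=1$. Applying the reflections in turn gives
\begin{equation}\label{E:m}
m=q+(a-1)t\qquad\text{and}\qquad m_j=a_j\big(q+(a-2)t\big)-q_j.
\end{equation}
So (i) holds, and $\sum_j(a_jm-m_j)=q+at=m+t$, which gives (iii). As $a\ge3$,
\[
w^{-1}\gamma=(a-3)\alpha_o+\eta-\alpha_j-\alpha_l
\]
is a non-zero element of $Q^+_\Gamma$. So (ii) follows from \eqref{E:Highest}.

\medskip\noindent\textbf{Case 2.} \textit{All $b_j=1$ and $t=0$.}
Here $\Gamma$ is affine, so $a=4$ and $q>0$. Take $\mu=ws_J\nu$ and
$\varepsilon=1$. Passing from $\nu$ to $s_J\nu$ replaces $t$ by $q$ and $q_j$ by
$-q_j$. So \eqref{E:m} gives $m=2q$ and $m_j=a_jq+q_j$, and
$\sum_j(a_jm-m_j)=3q>m$. Finally, $(ws_J)^{-1}\gamma=\gamma$, so (ii) again
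follows from \eqref{E:Highest}.

\medskip\noindent\textbf{Case 3.} \textit{$\Gamma$ has type $A_4^{(2)}$ or
$A_5^{(2)}$.}
Here $a=3$, the null root of $\Gamma$ is $\delta=2\alpha_o+\eta$, and
$(\nu,\delta)>0$. The functional $\xi$ on the root lattice of $\Gamma$ with
$\xi(\alpha_o)=3$ and $\xi(\alpha_j)=-2$ vanishes on $\delta$. By
\cite[\S6.5]{Kac}, translations in $W_\Gamma$ therefore add arbitrarily large
positive multiples of $\xi$ to the functional $(\nu,\,\cdot\,)$ on this lattice.
As $\xi(\gamma)=-1$, there is a $\mu\in W_\Gamma\nu$ with $(\mu,\alpha_o)>0$,
$(\mu,\alpha_j)<0$ and $(\mu,\gamma)<0$, for all $j$ and $\gamma$. Take
$\varepsilon=-1$, so that (i) holds.

Each $\gamma$ is a real root. In type $A_5^{(2)}$ it is $s_js_l\alpha_o$. In
type $A_4^{(2)}$, with $J=\{j,l\}$ and $a_j=2$, it is $s_j\alpha_o$ or
$s_ls_o\alpha_j$. So (ii) follows from \eqref{E:NotWeight}. Finally, (iii) holds
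because
\[
\sum_j(a_jm-b_jm_j)-m=2m-\sum_jb_jm_j=(\mu,\delta)/d_o=(\nu,\delta)/d_o>0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Every field is the residue field of a complete discrete valuation ring of
characteristic zero. So if $\Lambda$ is thin then the deformations exist by
Theorem~\ref{A}.

Suppose that $\pair{h_i}\Lambda>0$ for a vertex $i$ that is not thin. Over a
complete ring central idempotents lift, so a semisimple deformation of
$\R^\Lambda_n(k)$ gives one of each block. By Proposition~\ref{P:Obstruction},
it is enough to find $\Gamma$ and $\nu$ as in Lemma~\ref{L:Critical}.

First suppose that $C$ is not of finite type. By hypothesis it contains one of
the seven diagrams $\Gamma$. Let $\Phi$ be the set of all roots of $\Gamma$ if
$\Gamma$ is finite, and let $\Phi=\{\alpha_o\}$ otherwise. Choose $\mu$ as in
Lemma~\ref{L:Orbit}(b). The $\Gamma$-dominant weight $\nu\in W_\Gamma\mu$ has
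the required property.

Now suppose that $C$ is of finite type. We claim that there are $\Gamma$ and
$u\in W$ such that $u\Lambda_i$ restricts to the fundamental weight $\Lambda_o$
of $\Gamma$. For $F_4$ and $i=3$ take $\Gamma=\{1,2,3\}$ and $u=s_4s_3$. In
every other case $\Lambda_i$ restricts to the highest root of a connected
subdiagram $\Delta$ that contains some $\Gamma$:
\begin{itemize}
\item in types $B_r$ and $D_r$ take $\Delta=\{i-1,\dots,r\}$;
\item in type $E$ take $\Delta=\{2,\dots,i+1\}$ for $4\le i\le7$, and take
$\Delta=\{1,\dots,s\}$ with $s=5,6,7,8$ for $i=3,2,1,8$, respectively;
\item in type $F_4$ take $\Delta=I$ for $i=1$ and $\Delta=\{1,2,3\}$ for $i=2$;
\item in type $G_2$ take $\Delta=I$.
\end{itemize}
The highest root of $\Gamma$ restricts to $\Lambda_o$. It is a long root of
$\Delta$, so it is $W_\Delta$-conjugate to the highest root of $\Delta$. This
proves the claim. Replacing $u$ by the minimal element of $W_\Gamma u$ does not
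change $u\Lambda_i$, and it makes $u(\Lambda-\Lambda_i)$ $\Gamma$-dominant.
Hence $\nu=u\Lambda$ is $\Gamma$-dominant and $\pair{h_o}\nu>0$.
\end{proof}

\section{A deformation in characteristic two}\label{S:Two}

When $p=2$, Lemma~\ref{L:Decomp}(c) allows $d=2$, and commuting generators may
lift to anticommuting ones. This section shows that this really happens.

\begin{proof}[Proof of Theorem~\ref{C}]
We may assume that $k$ is algebraically closed. Let $\cO$ be its ring of Witt
vectors, with field of fractions $K$. Projective modules lift, so it is enough
to deform the basic algebra of each block over $\cO$.

The module $V(\Lambda_2)$ is the adjoint representation. We use the notation of
the proof of Proposition~\ref{P:Obstruction} with $o=2$, $J=\{1\}$ and
$\mu=-\alpha_2$, so that $m=2$ and $m_1=a_1=3$. The description of the
endomorphism algebras given there holds in any characteristic. Thus
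$\End(P)=k[x]/(x^2)$ and $\End(U_1)=k[y]/(y^3)$. The algebra $\End(P_1)$ is
commutative and local, and it has dimension $6$ by \eqref{E:Norm}.

A block whose weight is a root has one indecomposable projective. By
$W$-invariance of the contravariant form, its endomorphism algebra has dimension
$1$ for a long root and dimension $\dim\End(U_1)=3$ for a short root. The blocks
are symmetric algebras \cite[Proposition~3.10]{SVV}, so this local algebra is
$k$ or $k[y]/(y^3)$. Both have semisimple deformations.

The zero weight has multiplicity $2$. Up to taking the opposite algebra, the
basic algebra of its block is therefore $B=\End(P\oplus P_1)$, of dimension
$2+3+3+6=14$. Let $e$ and $e'$ be the two projections. By adjunction there are
homogeneous maps $\phi\colon P\to P_1$ and $\phi'\colon P_1\to P$ such that the
$y^r\phi$ and the $\phi'y^r$, for $0\le r\le2$, are bases of $e'Be$ and $eBe'$.
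A symmetrising form $\tau$ pairs these spaces perfectly and $y^3=0$, so
$\tau(\phi'y^2\phi)\ne0$. The elements $\phi'y^r\phi$ have distinct degrees and
lie in the one dimensional radical of $\End(P)$. Hence
$\phi'\phi=\phi'y\phi=0$. Setting $z=\phi\phi'$, we get $z^2=0$ and
$\tau(y^2z)\ne0$. So $k[y,z]/(y^3,z^2)\to\End(P_1)$ is injective on the socle,
and is an isomorphism. In particular, $B$ is generated by $e,e',y,\phi,\phi'$.

Let $\tilde B$ be the path algebra over $\cO$ of the quiver with vertices $e$
and $e'$, arrows $\phi=e'\phi e$ and $\phi'=e\phi'e'$, and a loop $y$ at $e'$,
modulo the relations
\[
y^3=4y,\qquad\phi'\phi=2e,\qquad\phi'y\phi=0,\qquad yz+zy=2y,
\]
where again $z=\phi\phi'$. These relations show that $\tilde B$ is spanned by
the $14$ elements $e$, $\phi'y^2\phi$ and $y^r$, $y^rz$, $y^r\phi$, $\phi'y^r$,
for $0\le r\le2$, where $y^0=e'$. Over $K$ it has three absolutely irreducible
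modules $M$:
\begin{itemize}
\item $eM=K$ and $e'M=K^2$, with $\phi=\binom10$, $\phi'=(2\ \,0)$ and
$y=\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$;
\item $eM=e'M=K$, with $\phi=1$, $\phi'=2$ and $y=0$;
\item $eM=0$ and $e'M=K$, with $y=0$.
\end{itemize}
Since $3^2+2^2+1^2=14$, the algebra $\tilde B$ is free of rank $14$ and
$\tilde B\otimes K\cong M_3(K)\times M_2(K)\times K$. Modulo $2$ its relations
hold in $B$. So $\tilde B\otimes k$ surjects onto $B$, and this map is an
isomorphism by dimension.
\end{proof}

\end{document}
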